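\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\grH}{\mathfrak{H}}
\newcommand{\gre}{\mathfrak{e}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\tp}{{}^t}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cE}{\mathcal{E}}
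\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\inv}{^{-1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\textbf{A Converse Theorem for Siegel Modular Forms\\[2pt]
with Twists from $\GL(2)$ Only}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent\textbf{Abstract.}
The converse theorems of Imai and Weissauer characterize Siegel cusp forms of
degree $n$ by the functional equations of their Koecher--Maass series twisted
by the whole automorphic spectrum of $\GL_n(\Z)$. We prove that, for every
$n\ge3$ and every integral weight, it is enough to twist by Eisenstein series
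built from Maass forms on $\GL(2)$. In even weight each twist involves at most
one Maass form.

\section{Introduction}

\subsection{The main results}

Let $\grH_n$ be the Siegel upper half space of degree $n$, $\cP_n$ the cone of
positive definite real symmetric matrices of size $n$, and $\cT_n$ the set of
half-integral matrices in $\cP_n$. Fix an integer $k$ with $nk$ even. We call
\[
 F(Z)=\sum_{T\in\cT_n}a(T)\exp(2\pi i\tr(TZ))\qquad(Z\in\grH_n)
\]
an \emph{admissible series} of weight $k$ if $a(T)=O((\det T)^c)$ for some $c$
and $a(\tp ATA)=(\det A)^ka(T)$ for $A\in\GL_n(\Z)$. A
\emph{Gr\"ossencharacter} is a joint eigenfunction $E$ of the invariant
differential operators on $\cP_n$ which is homogeneous of degree $0$, has
moderate growth and satisfies $E(\tp AYA)=(\det A)^kE(Y)$ for $A\in\GL_n(\Z)$.
With $E$, the function $E^*(Y)=E(Y\inv)$ is also a Gr\"ossencharacter. The
completed \emph{Koecher--Maass series} of $F$ twisted by $E$ is
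\[
 R(s,F,E)=\Gamma(s,E)\sum_{T\in\cT_n/\GL_n(\Z)}
 \frac{a(T)E(T)}{\varepsilon(T)(\det T)^s}.
\]
Here $\varepsilon(T)$ is the number of units of $T$, and the gamma factor
$\Gamma(s,E)$ is recalled in \textbf{4.1}. Koecher (\cite{Ko}) studied the
untwisted series. Maass (\cite{Ma1}, \cite{Ma2}) introduced the twists and
showed that a cusp form $F$ of weight $k$ on $\Sp_n(\Z)$ has the following
property.
\begin{quote}
$\mathrm{FE}(E)$: The functions $R(s,F,E)$ and $R(s,F,E^*)$ are entire and
bounded in vertical strips, and $R(s,F,E)=i^{nk}R(k-s,F,E^*)$.
\end{quote}

The converse problem asks for families of $E$ whose functional equations force
$F$ to be modular. For $n=1$ the answer is Hecke's theorem. Imai (\cite{Im})
solved the case $n=2$ by using the whole spectrum of $\SL_2(\Z)\backslash\grH_1$;
see \cite{DI} and \cite{AMS} for an application and an extension. Weissauer
(\cite{We}; see also \cite{Te}) treated general $n$ by using the whole spectrum
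of $\GL_n(\Z)\backslash\cP_n$. This spectrum involves the Maass cusp forms on
$\GL(r)$ for all $r\le n$, and the question remains whether forms of high rank
are really needed. The corresponding question for automorphic $L$-functions has
received much attention (see \cite{CPS} for $\GL(n)$ and \cite{BLZ} for recent
work on $\GL(2)$). For Koecher--Maass series we know of no earlier result that
dispenses even with the cusp forms on $\GL(n)$.

We show that no cusp form on $\GL(r)$ with $r\ge3$ is needed, however large $n$
is. Let $\cE_{n,k}$ be the following family of absolutely convergent Eisenstein
series on $\cP_n$ (the precise definition is in \textbf{4.2}).
\begin{itemize}
\item For even $k$, it consists of Selberg's Eisenstein series, attached to the
Levi subgroup $\GL(1)^n$, and of the series attached to
$\GL(1)^{n-2}\times\GL(2)$ and one even Maass cusp form on $\SL_2(\Z)$.
\item For odd $k$, it consists of the series attached to $\GL(2)^{n/2}$ and odd
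Maass cusp forms on $\SL_2(\Z)$.
\end{itemize}

\begin{thm}\label{th:A}
Let $n\ge3$. An admissible series $F$ of weight $k$ is a Siegel cusp form of
weight $k$ on $\Sp_n(\Z)$ if and only if it satisfies $\mathrm{FE}(E)$ for every
$E\in\cE_{n,k}$.
\end{thm}

\begin{cor}\label{cor:B}
Let $n\ge3$. If an admissible series satisfies $\mathrm{FE}(E)$ for every
$E\in\cE_{n,k}$, then it does so for every Gr\"ossencharacter, and in particular
for every Maass cusp form on $\GL_n(\Z)$.
\end{cor}

Theorem \ref{th:A} comes from a criterion for modularity in which Dirichlet
series do not appear. For $M\in\cT_{n-2}$ and $\tau\in\grH_2$, put
\[
 H_M(\tau)=\sum_{\lambda,\,T'}
 a\begin{pmatrix}M&\lambda/2\\ \tp\lambda/2&T'\end{pmatrix}
 \exp\Bigl(2\pi i\tr\bigl((T'-\tfrac14\tp\lambda M\inv\lambda)\tau\bigr)\Bigr).
\]
Here $\lambda$ runs over the integral $(n-2)\times2$ matrices with columns taken
modulo $2M\Z^{n-2}$, $T'$ runs over $\cT_2$, and $a$ is extended by zero. Thus
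$H_M$ is the plain sum of the $\det(2M)^2$ theta components of the
Fourier--Jacobi coefficient of index $M$.

\begin{thm}\label{th:C}
Let $n\ge3$. An admissible series $F$ of weight $k$ is a Siegel cusp form on
$\Sp_n(\Z)$ if and only if, for every $M\in\cT_{n-2}$ and
$\tau=\mat{\tau_1}{\tau_2}{\tau_2}{\tau_3}\in\grH_2$,
\begin{equation}\label{eq:C}
 H_M\Bigl(\tau\bigl(\mat0001\tau+1_2\bigr)\inv\Bigr)
 =(\tau_3+1)^{k-(n-2)/2}H_M(\tau).
\end{equation}
\end{thm}

Summing the theta components loses information as soon as the discriminant
group of the index is complicated. We recover it in two steps. We choose indices
whose determinant has one large prime factor, and we compare the actions of two
commuting copies of $\SL_2(\Z)$. The use of prime indices to isolate Fourier
coefficients is familiar from the work of Saha (\cite{Sa}) and of B\"ocherer and
Das (\cite{BD}). Our treatment of the prime $2$ is modelled on the classical
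argument for Kohnen's plus space (\cite{EZ}, \S5). The passage from a constant
term to invariance under one unipotent element is similar in spirit to
\cite{CPS}.

\medskip
\noindent\textbf{Remark.}\quad
No Hecke eigenform property is assumed. On the other hand, we treat only cusp
forms of level one. Finitely many twists never suffice in even weight (see
\textbf{7.2}). We do not know whether Selberg's Eisenstein series alone suffice.

\subsection{The organization of the paper}

Section 2 collects what we need on theta components and restates Theorem
\ref{th:C} as Theorem \ref{th:main}. Section 3 contains the arithmetic of
quadratic forms used later. Koecher--Maass series and the family $\cE_{n,k}$ are
described in Section 4. In Section 5 we derive Theorem \ref{th:A} from Theorem
\ref{th:main}, and in Section 6 we prove the latter. Section 7 gives two examples.

\subsection{Notation}

We write $\e(z)=\exp(2\pi iz)$, $T[A]=\tp ATA$ and $\grH=\grH_1$. Powers of
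complex numbers are taken with the principal branch. The $p$-adic valuation is
$\ord_p$. For a finite abelian group $A$ and $x\in A$, the $p$-primary parts are
$A_p$ and $x_p$. For $g=\mat ABCD\in\Sp_n(\R)$ we put
$(G|g)(Z)=\det(CZ+D)^{-k}G((AZ+B)(CZ+D)\inv)$, and we extend this action linearly
to the group ring. We regard $A\in\GL_n$ as the element $\diag(A,\tp A\inv)$ of
$\Sp_n$. An admissible series is then fixed by $\GL_n(\Z)$ and by the integral
translations. Throughout, $n\ge3$ and $m=n-2$.

\section{Theta components and the criterion for modularity}

\subsection{Weil representations}

For $M\in\cT_j$ and $x,y\in\Z^j$, set
\[
 q_M(x)=\tfrac14M\inv[x],\qquad B_M(x,y)=\tp x(2M)\inv y,\qquad
 A_M=\Z^j/2M\Z^j .
\]
Then $(A_M,\,q_M\bmod1)$ is a nondegenerate finite quadratic module with bilinear
form $B_M\bmod 1$. Its order is $\det(2M)$ and its signature is $j$ modulo $8$.
Since $2M$ is alternating modulo $2$, we have
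\begin{equation}\label{eq:rank}
 \dim_{\mathbb F_2}A_M/2A_M\equiv j\pmod 2.
\end{equation}

In $\Mp_2(\Z)$ consider
\[
 \sT=\left(\mat1101,1\right),\qquad
 \sS=\left(\mat0{-1}10,\sqrt\tau\right),\qquad
 \sU=\sS\sT\inv\sS\inv=\left(\mat1011,\sqrt{\tau+1}\right).
\]
For a nondegenerate finite quadratic module $(A,q)$ with bilinear form $B$ and
signature $\sigma$, let $\rho_A$ be the dual Weil representation on $\C[A]$:
\[
 \rho_A(\sT)\gre_y=\e(-q(y))\gre_y,\qquad
 \rho_A(\sS)\gre_y=\frac{\e(\sigma/8)}{\sqrt{|A|}}\,\chi_y,\qquad
 \chi_y=\sum_{x\in A}\e(B(x,y))\gre_x .
\]
It is unitary, and orthogonal sums correspond to tensor products. If $\sigma$ is
even and $Nq=0$, then $\rho_A$ factors through $\SL_2(\Z/N\Z)$. Modules of odd
order have even signature. For these facts see \cite{Br}, \S1.1, and \cite{Sc}.
The definition gives
\begin{equation}\label{eq:U}
 \rho_A(\sU)\chi_y=\e(q(y))\chi_y .
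\end{equation}
In particular $\rho_A(\sU)$ fixes $\chi_0$, so it preserves the sum of the
coordinates of a vector.

\subsection{Theta components}

Let $\iota_1$ and $\iota_2$ be the embeddings of $\SL_2$ in $\Sp_n$ at the
coordinates $n-1$ and $n$ respectively. Their images commute. We also regard
them as embeddings in $\Sp_2$.

Let $g\in\{1,2\}$ and write $Z=\mat{Z_0}{z}{\tp z}{\tau}$ with $\tau\in\grH_g$.
Let $F$ be admissible, and let $G$ be a linear combination of functions
$F|\gamma$, where $\gamma\in\Sp_g(\Z)$ acts on the last $g$ coordinates. Then $G$
is invariant under the integral Heisenberg group, and therefore
\begin{align*}
 G(Z)&=\sum_{M\in\cT_{n-g}}\e(\tr MZ_0)\sum_{\mu\in A_M^g}
 G_{M,\mu}(\tau)\,\theta_{M,\mu}(\tau,z),\\
 \theta_{M,\mu}(\tau,z)&=\sum_{\lambda\equiv\mu}
 \e\bigl(\tfrac14\tr(M\inv[\lambda]\tau)+\tr(\tp\lambda z)\bigr),
\end{align*}
with unique holomorphic functions $G_{M,\mu}$. We collect them in a function
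$G_M\colon\grH_g\to\C[A_M]^{\otimes g}$. Let $(\gamma,\phi)\in\Mp_2(\Z)$ and
$\rho=\rho_{A_M}(\gamma,\phi)$. The transformation law of theta series
(\cite{Zi}, \S3) gives
\begin{equation}\label{eq:g1}
 (G|\iota_2(\gamma))_M(\tau)=\phi(\tau)^{n-1-2k}\rho\inv G_M(\gamma\tau)
\end{equation}
for $g=1$. For $g=2$ and $\tau=\mat{\tau_1}{\tau_2}{\tau_2}{\tau_3}$ it gives
\begin{equation}\label{eq:g2}
\begin{aligned}
 (G|\iota_1(\gamma))_M(\tau)
 &=\phi(\tau_1)^{m-2k}(\rho\inv\otimes1)\,G_M(\iota_1(\gamma)\tau),\\
 (G|\iota_2(\gamma))_M(\tau)
 &=\phi(\tau_3)^{m-2k}(1\otimes\rho\inv)\,G_M(\iota_2(\gamma)\tau).
\end{aligned}
\end{equation}

\subsection{The criterion}

We define the \emph{defect} of an admissible series $F$ by
\[
 h=F|\iota_2(\sU)-F .
\]
The group $\Sp_n(\Z)$ is generated by $\GL_n(\Z)$, the translations and
$\iota_2(\sU)$. Hence $F$ is a cusp form if and only if $h=0$. For $M\in\cT_m$ we
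have $H_M=\sum_\mu F_{M,\mu}$. By (\ref{eq:U}) and (\ref{eq:g2}), the identity
(\ref{eq:C}) is equivalent to
\begin{equation}\label{eq:sum}
 \sum_{\mu\in A_M^2}h_{M,\mu}=0 .
\end{equation}
Theorem \ref{th:C} is thus equivalent to the next statement, whose proof occupies
Section 6.

\begin{theorem}\label{th:main}
If the defect $h$ of an admissible series satisfies (\ref{eq:sum}) for all
$M\in\cT_m$, then $h=0$.
\end{theorem}

\section{Extensions of quadratic forms}

\subsection{Good vectors}

Let $j\ge2$ and $S\in\cT_j$. The fractional ideal generated by $q_S(\Z^j)$
contains the numbers $B_S(x,2Sy)=\tp xy$. It is therefore $N(S)\inv\Z$ for a
positive integer $N(S)$, the \emph{level} of $S$. The form $N(S)q_S$ is integral
and primitive. The level is defined in the same way for $j=1$.

We write $S=(M,r,\delta)$ when
\[
 S=\begin{pmatrix}M&r/2\\ \tp r/2&\delta+q_M(r)\end{pmatrix}
 \qquad(M\in\cT_{j-1},\ r\in\Z^{j-1},\ \delta>0).
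\]
Changing $r$ modulo $2M\Z^{j-1}$ does not change the $\GL_j(\Z)$-class of $S$, so
we often regard $r$ as an element of $A_M$. Let $e$ be the last standard basis
vector of $\Z^j$. For $x=(\mu,\nu)\in\Z^{j-1}\times\Z$ we have
\begin{equation}\label{eq:dual}
 q_S(x)=q_M(\mu)+\frac{t^2}{4\delta},\qquad
 B_S(x,e)=\frac t{2\delta},\qquad\text{where } t=\nu-B_M(r,\mu).
\end{equation}
For fixed $t$, the map $\mu\mapsto(\mu,t+B_M(r,\mu))$ induces a bijection
\begin{equation}\label{eq:fibre}
 \{\mu\in A_M\mid t+B_M(r,\mu)\in\Z\}\longrightarrow
 \{x\in A_S\mid B_S(x,e)\equiv t/(2\delta)\bmod1\}.
\end{equation}
Indeed, $B_S(2Sy,e)$ is the last coordinate of $y$, so each class on the right
has a representative with $B_S(x,e)=t/(2\delta)$, unique modulo
$2S(\Z^{j-1}\times0)$.

Put $d(S)=2\det(2S)/N(S)$. This is an invariant of the class of $S$. Since
$\det(2S)=2\delta\det(2M)$ and $q_S(e)=1/(4\delta)$, we have
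\begin{equation}\label{eq:d}
 \det(2M)=d(S)\cdot N(S)q_S(e).
\end{equation}
Any primitive vector can be moved to $e$ by a change of basis. As $N(S)q_S$ is
primitive, it follows that $d(S)$ is a positive integer.

We say that $v\in\Z^j$ is \emph{good} for $S$ if $\ell=N(S)q_S(v)$ is a prime,
$\ell\ge5$ and $\ell\nmid\det(2S)$. If we move a good vector to $e$, then
$S=(M,r,\delta)$ with
\begin{equation}\label{eq:good}
 \det(2M)=d(S)\ell,\qquad \ell\nmid d(S),\qquad \ord_\ell\delta=-1 .
\end{equation}
Good vectors exist by the following lemma.

\begin{lemma}\label{lem:primes}
A primitive positive definite integral quadratic form $Q$ on a lattice of rank at
least $2$ represents infinitely many primes.
\end{lemma}

\begin{proof}
Take $v\ne0$. By the Chinese remainder theorem there is a vector $w$, independent
of $v$, such that $Q(w)$ is prime to $Q(v)$. The restriction of $Q$ to
$\Z v+\Z w$ is a primitive positive definite binary form. By Weber's theorem
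(\cite{Co}, Theorem 9.12), such a form represents infinitely many primes.
\end{proof}

\subsection{Minimal extensions}

\begin{lemma}\label{lem:glue}
Let $\cS$ be a nonempty subset of $\cT_j$ and $d=\min_{S\in\cS}d(S)$. Let
$\ell\ge5$ be a prime not dividing $d$, let $M\in\cT_{j-1}$ satisfy
$\det(2M)=d\ell$, and put $\gamma=\ord_2N(M)$. Suppose that
$S=(M,r,\delta)\in\cS$ and $r_\ell\ne0$ (equivalently, $\ord_\ell\delta<0$).
\begin{enumerate}
\item We have $d(S)=d$ and $N(S)=4\ell\delta$, and $e$ is good for $S$.
\item If $(M,r',\delta)\in\cS$, then $r'=\pm r$ in $A_M$.
\item If $p$ is an odd prime dividing $d$, then $\ord_p\delta\ge1$.
\item If $r_2=0$, then $\ord_2\delta\ge\max(0,\gamma-2)$.
\item If $r_2\ne0$, then $\gamma\ge2$ and $2^{4-\gamma}\delta$ is a $2$-adic unit
whose class modulo $4$ depends only on $M$. If moreover $\gamma\le3$, then $j-1$
is odd. If $\gamma=2$, then $(A_M)_2$ has order $2$.
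\end{enumerate}
\end{lemma}

\begin{proof}
Write $A,q,B$ for $A_M,q_M,B_M$. The module $A_\ell$ has order $\ell$ and is
anisotropic, and $\delta\equiv-q(r)\bmod1$. This gives the stated equivalence.

Put $c=N(S)q_S(e)$. By (\ref{eq:dual}), the form
$N(S)q(\mu)+c(\nu-B(r,\mu))^2$ is integral. Its terms in $\mu\nu$ show that
$2cr=0$ in $A$, whence $\ell\mid c$. By (\ref{eq:d}) we have $c\,d(S)=d\ell$, and
$d(S)\ge d$. Thus $c=\ell$, $d(S)=d$ and $N(S)=4\ell\delta$. Since
$\ord_\ell\delta=-1$, the integer $\det(2S)=2\delta d\ell$ is prime to $\ell$.
This proves (i). It also shows that $b(\mu)=2\ell B(r,\mu)$ is an integer and that
\begin{equation}\label{eq:cong}
 16\ell^2\delta\,q(\mu)+b(\mu)^2\in4\ell\Z\qquad(\mu\in\Z^{j-1}).
\end{equation}

Since $2\ell r=0$, we have $r_p=0$ for odd $p\ne\ell$, and $2r_2=0$. The element
$r_2$ is determined by $b\bmod2$, and so by $\delta$ in view of (\ref{eq:cong}).
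The element $r_\ell$ is determined up to sign by $q(r_\ell)$, and so by $\delta$.
The same statements apply to $r'$, which proves (ii).

If $p\mid d$ is odd, then $q(\mu)\notin\Z_p$ for some $\mu$, and (\ref{eq:cong})
gives (iii). If $r_2=0$, then $\delta\in\Z_2$ and $b$ takes even values. Hence
$4\delta q(\mu)\in\Z_2$ for all $\mu$, which gives (iv).

Let $r_2\ne0$, so that $b$ takes odd values. By (\ref{eq:cong}), the number
$16\delta q(\mu)$ is $\equiv-1\bmod4\Z_2$ when $b(\mu)$ is odd, and lies in
$4\Z_2$ otherwise. Thus $b(\mu)$ is odd exactly when $\ord_2q(\mu)=-\gamma$. This
gives the assertion on $2^{4-\gamma}\delta$, and $\gamma\ge2$ because
$4\ell\delta\in\Z$. With an odd integer $u$ we now have, in $\Z_2$,
\[
 2^\gamma q(\mu)\equiv u\,b(\mu)^2\bmod4,\qquad
 2^{\gamma-1}B(\mu,\mu')\equiv b(\mu)b(\mu')\bmod2 .
\]
So $2^{\gamma-1}A_2=0$. If $x\in A_2$ and $b(x)$ is odd, then $B(x,x)$ has order
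$2^{\gamma-1}$. Hence $A_2=\langle x\rangle\perp A''$, where $b$ is even on $A''$
and so $2^{\gamma-2}q=0$ on $A''$. If $\gamma=2$, then $A''=0$. If $\gamma=3$,
then $A''$ is an $\mathbb F_2$-space with a nondegenerate alternating form, and it
has even dimension. In both cases $j-1$ is odd by (\ref{eq:rank}).
\end{proof}

\subsection{Sums over flags}

Let $\bn=(n_1,\dots,n_l)$ be a composition of an integer $j$, and let $\cN_\bn$ be
the group of block upper triangular unipotent matrices of type $\bn$. Each
$Y\in\cP_j$ can be written uniquely as $Y=\diag(Y_1,\dots,Y_l)[u]$ with
$Y_i\in\cP_{n_i}$ and $u\in\cN_\bn(\R)$. We call the $Y_i$ the \emph{pivots} of
$Y$. Only finitely many classes in $\cT_j/\cN_\bn(\Z)$ have given pivots.

\begin{proposition}\label{prop:flag}
Let $\bm$ be the composition $(1,\dots,1)$ of $j$ if $k$ is even, and
$(2,\dots,2)$ if $k$ is odd (in which case $j$ is assumed even). Let
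$\beta\colon\cT_j\to\C$ satisfy $\beta(S[A])=(\det A)^k\beta(S)$ for
$A\in\GL_j(\Z)$. Suppose that the sum of $\beta$ over the classes in
$\cT_j/\cN_\bm(\Z)$ with any given pivots is zero. Then $\beta=0$.
\end{proposition}

\begin{proof}
We use induction on the number of blocks, the case of one block being trivial.
For a leading block $M$ and a last pivot $\Sigma$, let $\beta'(M,\Sigma)$ be the
sum of $\beta$ over the extensions of $M$ with last pivot $\Sigma$, the new
off-diagonal columns being taken in $A_M$. The induction hypothesis applies to
$\beta'(\,\cdot\,,\Sigma)$, so $\beta'=0$.

Suppose that the support $\cS$ of $\beta$ is not empty. Take an element of $\cS$
with the least invariant $d$ and move a good vector, with prime $\ell$, to $e$. We
get $(L,x,\delta)\in\cS$ with $\det(2L)=d\ell$ and $\ord_\ell\delta=-1$. If $k$ is
even, Lemma \ref{lem:glue} (ii) gives $\beta'(L,\delta)=2\beta(L,x,\delta)\ne0$,
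a contradiction.

Let $k$ be odd, so that $j\ge4$. Keep $\ell$ and $\delta$, and put
\[
 \cS'=\{L\in\cT_{j-1}\mid\det(2L)=d\ell,\ (L,x,\delta)\in\cS\text{ for some }x\}.
\]
This set is nonempty and stable under $\GL_{j-1}(\Z)$. Choose
$L=(M,r,\delta')\in\cS'$ such that $d(L)$ is least and $e$ is good for $L$. Choose
$x$ with $(L,x,\delta)\in\cS$. The pivot of $(L,x,\delta)$ following $M$ is
\[
 \Sigma=\begin{pmatrix}\delta'&t/2\\t/2&\delta+t^2/(4\delta')\end{pmatrix},
 \qquad t=2\delta'B_L(x,e).
\]
By Lemma \ref{lem:glue} (ii) for $\cS'$, a nonzero term of $\beta'(M,\Sigma)$ has
leading block $(M,\pm r,\delta')$. The two signs contribute equally, since
$\diag(1_{j-2},-1_2)$ has determinant $1$. By (\ref{eq:fibre}), the terms with the
sign $+$ are the $\beta(L,x',\delta)$ with $x'\in A_L$ and
$B_L(x',e)\equiv B_L(x,e)$. By Lemma \ref{lem:glue} (ii) for $\cS$, only
$x'=\pm x$ can contribute.

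Now $x_\ell\ne0$. Also $e_\ell\ne0$ in $A_L$, because $\ell$ divides $N(L)$ but
not $N(L)q_L(e)$. As $(A_L)_\ell$ has order $\ell$, we get
$B_L(-x,e)\not\equiv B_L(x,e)$. Thus $\beta'(M,\Sigma)=2\beta(L,x,\delta)\ne0$,
again a contradiction.
\end{proof}

\section{Koecher--Maass series}

The facts recalled in this section can be found in \cite{Ma2} and \cite{Te}.

\subsection{The integral representation}

Let $d^*Y$ be the invariant measure on $\cP_n$. For a Gr\"ossencharacter $E$ and
large $\operatorname{Re}(s)$, we have
\begin{gather*}
 \int_{\cP_n}e^{-2\pi\tr(TY)}(\det Y)^sE^*(Y)\,d^*Y
 =\Gamma(s,E)\,\frac{E(T)}{(\det T)^{s}},\\
 \Gamma(s,E)=\pi^{n(n-1)/4}(2\pi)^{-ns}\prod_{i=1}^n\Gamma(s-\alpha_i),
\end{gather*}
where the $\alpha_i$ depend only on the eigenvalues of $E$. Let $X_n$ be the
quotient of $\{Y\in\cP_n\mid\det Y=1\}$ by $\GL_n(\Z)$. For admissible $F$, put
\[
 I(y,F,E)=\int_{X_n}F(iyY)E^*(Y)\,dY\qquad(y>0).
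\]
For fixed $y$ and Minkowski reduced $Y$ of determinant $1$, the function $F(iyY)$
decays exponentially in $\tr Y$, so the integral converges. With a suitable
normalization of the invariant measure $dY$,
\begin{equation}\label{eq:mellin}
 R(s,F,E)=\int_0^\infty I(y,F,E)\,y^{ns}\,\frac{dy}y
 \qquad(\operatorname{Re}(s)\gg0).
\end{equation}
Let $J=\mat0{-1_n}{1_n}0$ and $\Psi=F-F|J$. The function $\Psi$ is fixed by
$\GL_n(\Z)$, and $|\Psi(iyY)|$ is rapidly decreasing on $X_n$.

\begin{lemma}\label{lem:hecke}
The condition $\mathrm{FE}(E)$ holds if and only if
$\int_{X_n}\Psi(iyY)E^*(Y)\,dY=0$ for all $y>0$.
\end{lemma}

\begin{proof}
After the substitution $Y\mapsto Y\inv$ in the term $F|J$, the vanishing reads
$I(y,F,E)=i^{nk}y^{-nk}I(1/y,F,E^*)$. The rest is Hecke's argument. This identity
implies $\mathrm{FE}(E)$ when we split (\ref{eq:mellin}) at $y=1$. Conversely,
assume $\mathrm{FE}(E)$. By Stirling's formula $R(s,F,E)$ decays rapidly on
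vertical lines far to the right and far to the left. By the
Phragm\'en--Lindel\"of principle it does so uniformly between them. Mellin
inversion and a shift of the contour give the identity.
\end{proof}

\subsection{Eisenstein series}

For even $k$ let $\bn$ be one of the compositions $(1,\dots,1)$ and
$(1,\dots,1,2)$ of $n$. For odd $k$ let $\bn=(2,\dots,2)$. Write
$\bn=(n_1,\dots,n_l)$. If $n_i=1$, put $u_i=1$. If $n_i=2$, let $u_i$ be a Maass
cusp form on $\SL_2(\Z)$ with the same parity as $k$. We view it as a function of
degree $0$ on $\cP_2$ with $u_i(Y[A])=(\det A)^ku_i(Y)$ for $A\in\GL_2(\Z)$. For
real numbers $w_1,\dots,w_{l-1}>2$ and $Y\in\cP_n$ with pivots $Y_i$, set
\begin{gather*}
 p(Y)=\prod_{i=1}^{l}u_i(Y_i)\prod_{i=1}^{l-1}
 \left(\frac{\det Y_1\cdots\det Y_i}{(\det Y)^{(n_1+\dots+n_i)/n}}\right)^{-w_i},\\
 E(Y)=\sum_{A\in\GL_n(\Z)/P_\bn(\Z)}(\det A)^k\,p(Y[A]).
\end{gather*}
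Here $P_\bn$ is the block upper triangular group of type $\bn$. Since the $u_i$
are bounded, $E$ is majorized by a multiple of the series with all $u_i$ replaced
by $1$ and the signs omitted. The latter converges for $w_i>(n_i+n_{i+1})/2$ and
has moderate growth. Thus $E$ is a Gr\"ossencharacter. We define $\cE_{n,k}$ to be
the set of all these $E$.

\section{The converse theorem}

In this section we take Theorem \ref{th:main} for granted and prove Theorem
\ref{th:A} and Corollary \ref{cor:B}. If $F$ is a cusp form, then $\Psi=0$, and
Lemma \ref{lem:hecke} gives $\mathrm{FE}(E)$ for all $E$. So only the sufficiency
in Theorem \ref{th:A} has to be shown.

From now on let $\bn=(1,\dots,1,2)$ for even $k$ and $\bn=(2,\dots,2)$ for odd
$k$. For a holomorphic function $G$ on $\grH_n$ fixed by $\cN_\bn(\Z)$, put
\[
 G^\circ(Z)=\int_{\cN_\bn(\Z)\backslash\cN_\bn(\R)}G(uZ\,\tp u)\,du .
\]

\begin{proposition}\label{prop:const}
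If $F$ satisfies $\mathrm{FE}(E)$ for all $E\in\cE_{n,k}$, then $h^\circ=0$.
\end{proposition}

\begin{proof}
We first show that $\Psi^\circ=0$. Fix $y>0$. For $\det Y=1$, the value
$\Psi^\circ(iyY\inv)$ depends only on the pivots of $Y$. These are described by a
point of $\R_{>0}^{l-1}$, which records their determinants, and by a point
$z_i\in\grH$ for each block of size $2$. As a function of $z_i$,
$\Psi^\circ(iyY\inv)$ is bounded, invariant under $\SL_2(\Z)$ and of the same
parity as $k$.

We unfold the integral in Lemma \ref{lem:hecke}, as the majorant in \textbf{4.2}
allows. The result is the Mellin transform over $\R_{>0}^{l-1}$, in the variables
$w_i$, of the continuous function
\begin{equation}\label{eq:inner}
 \int\Psi^\circ(iyY\inv)\prod_{n_i=2}u_i(z_i)\,d\mu(z_i).
\end{equation}
Here each $z_i$ runs over $\SL_2(\Z)\backslash\grH$ with the hyperbolic measure.
The transform converges absolutely and vanishes for all $w_i>2$. Hence
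(\ref{eq:inner}) vanishes identically.

For odd $k$, the function $\Psi^\circ(iyY\inv)$ is odd, and hence cuspidal, in
each $z_i$. For even $k$, the same unfolding applied to Selberg's series shows
that the constant term of $\Psi$ along the full upper unipotent group vanishes on
$i\cP_n$. So the function is cuspidal in this case too. Being orthogonal to all
cusp forms of its parity, it is zero. Thus the holomorphic function $\Psi^\circ$
vanishes on $i\cP_n$, and so on $\grH_n$.

Since $F$ is periodic, $F|J$ is fixed by $\iota_2(\sU)$. Therefore
$h=\Psi|(\iota_2(\sU)-1)$. Every $u\in\cN_\bn(\R)$ commutes with $\iota_2(\sU)$,
because $\tp u\inv$ fixes the last basis vector. It follows that
$h^\circ=\Psi^\circ|(\iota_2(\sU)-1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $\bm$ be $\bn$ with its last entry removed. Then $\cN_\bn$ is the semidirect
product of $\cN_\bm$ and the group of matrices $\mat{1_m}x0{1_2}$. Take
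$Z=\diag(Z_0,\tau)$ with $\tau\in\grH_2$. The integral over $x$ modulo $1$ of the
translates of $\e(\tr MZ_0)\theta_{M,\mu}$ unfolds to
\[
 \e(\tr MZ_0)\int_{\R^{m\times2}}\e(\tr(Mx\tau\,\tp x))\,dx
 =\frac{\e(\tr MZ_0)}{\det(2M)\det(\tau/i)^{m/2}},
\]
which does not depend on $\mu$. Fix $\tau$ and put
$\beta(M)=\det(2M)\inv\sum_\mu h_{M,\mu}(\tau)$. Since $h$ is fixed by
$\GL_m(\Z)$, we have $\beta(M[A])=(\det A)^k\beta(M)$. Proposition
\ref{prop:const} gives
\[
 \sum_{M\in\cT_m/\cN_\bm(\Z)}\beta(M)\int_{\cN_\bm(\R)}\e(\tr(M[u]Z_0))\,du=0 .
\]
The sum converges absolutely, as it arises from an absolutely and locally
uniformly convergent Fourier series.

Let $Z_0=i\diag(y_1,\dots,y_{l-1})$ with $y_i\in\cP_{n_i}$. If $M$ has pivots
$M_i$, the integral equals
\[
 \prod_ie^{-2\pi\tr(M_iy_i)}\prod_{i<i'}\det(2M_i)^{-n_{i'}/2}(\det y_{i'})^{-n_i/2}.
\]
By the uniqueness theorem for Laplace transforms, the sum of $\beta$ over the
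classes with given pivots is zero. Proposition \ref{prop:flag} shows that
$\beta=0$. Hence (\ref{eq:sum}) holds for all $M$, and $h=0$ by Theorem
\ref{th:main}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{Reduction}

For $S\in\cT_{n-1}$, denote the vector $h_S$ of theta components (the case $g=1$)
by $\eta_S=\sum_x\eta_S(x)\gre_x$. It is a function $\grH\to\C[A_S]$. We call $S$
\emph{defective} if $\eta_S\ne0$. Since $h$ is fixed by $\GL_{n-1}(\Z)$, the set
$\cS$ of defective matrices is stable under this group. We assume that $\cS$ is
not empty and seek a contradiction. Put
\[
 d=\min_{S\in\cS}d(S).
\]

Let $M\in\cT_m$ and $r,\mu\in A_M$. Comparing the expansions for $g=1$ and $g=2$
by means of (\ref{eq:dual}), we get
\begin{equation}\label{eq:exp}
 h_{M,(r,\mu)}(\tau)=\sum_{\delta>0}\sum_t
 c(r,\mu,\delta,t)\,\e\Bigl(\delta\tau_1+t\tau_2+\frac{t^2}{4\delta}\tau_3\Bigr).
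\end{equation}
Here $c(r,\mu,\delta,t)$ is a function of $\tau_3$. It is zero unless
$\delta+q_M(r)$ and $\nu=t+B_M(r,\mu)$ are integers, and then it equals
$\eta_S(\mu,\nu)$ for $S=(M,r,\delta)$. The invariance of $h$ under
$\diag(1_m,-1_2)$ and the hypothesis (\ref{eq:sum}) give
\begin{equation}\label{eq:c}
 c(-r,-\mu,\delta,t)=c(r,\mu,\delta,t),\qquad
 \sum_{r,\mu\in A_M}c(r,\mu,\delta,t)=0 .
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $S\in\cS$ satisfy $d(S)=d$, and let $v$ be good for $S$. Then the sum of
$\eta_S(x)$ over each fibre of the map $x\mapsto B_S(x,v)\bmod1$ on $A_S$ is zero.
Equivalently, the values of $\eta_S$ are orthogonal to $\chi_y$ for every multiple
$y$ of $v$.
\end{lemma}

\begin{proof}
We may assume that $v=e$ and $S=(M,r,\delta)$. By (\ref{eq:good}) and Lemma
\ref{lem:glue} (ii), only $r$ and $-r$ contribute to the sum in (\ref{eq:c}), and
their contributions are equal. Hence
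\begin{equation}\label{eq:one}
 \sum_{\mu\in A_M}c(r,\mu,\delta,t)=0\qquad\text{for all }t.
\end{equation}
By (\ref{eq:fibre}) this is the assertion.
\end{proof}

We now fix $S_0=(M,r_0,\delta_0)\in\cS$ such that $d(S_0)=d$ and $e$ is good for
$S_0$, with prime $\ell$. Write $A=A_M=A'\perp A_\ell$, so that $|A'|=d$ and
$|A_\ell|=\ell$. Write $q,B$ for $q_M,B_M$, and put $\rho_\ell=\rho_{A_\ell}$ and
$\gamma=\ord_2N(M)$. Let
\[
 \Delta=\{\delta\mid(M,r,\delta)\in\cS\text{ for some $r$ with }r_\ell\ne0\}.
\]
Lemma \ref{lem:glue} applies to all the matrices occurring here. In particular
$\Delta\subset(4\ell)\inv\Z$, and (\ref{eq:one}) holds whenever $r_\ell\ne0$. (It
holds trivially if $(M,r,\delta)$ is not defective.) If $r_\ell\neq0$, the
congruence $t+B(r,\mu)\equiv0$ determines $\mu_\ell$ in terms of $t$. Thus
(\ref{eq:exp}) and (\ref{eq:one}) imply
\begin{equation}\label{eq:partial}
 \sum_{\mu'\in A'}h_{M,(r,\mu'+x)}=0\qquad(r\in A,\ r_\ell\ne0,\ x\in A_\ell).
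\end{equation}

The following vanishing statement is proved in \textbf{6.2} and \textbf{6.3}.

\begin{proposition}\label{prop:van}
Let $\kappa\in\frac m2+\Z$. Let $\xi=\sum_x\xi_x\gre_x\colon\grH\to\C[A_\ell]$ be
holomorphic and satisfy
\begin{equation}\label{eq:xi}
 \xi\Bigl(\frac\tau{\tau+1}\Bigr)=(\tau+1)^\kappa\rho_\ell(\sU)\,\xi(\tau).
\end{equation}
Suppose that each $\xi_x$ is a Fourier series in the $\e(\delta\tau)$ with
$\delta\in\Delta$ and $\delta+q(x)\in\Z_\ell$. Then $\xi=0$.
\end{proposition}

Let us deduce Theorem \ref{th:main} from it. Put $h'=F|(\iota_1(\sU)-1)$. Since
the two embeddings commute,
\begin{equation}\label{eq:comm}
 h|(\iota_1(\sU)-1)=h'|(\iota_2(\sU)-1).
\end{equation}
The permutation of the last two coordinates fixes $F$ and carries $h$ to $h'$.
Hence $h'_{M,(r,\mu)}$ is obtained from $(-1)^kh_{M,(\mu,r)}$ by exchanging
$\tau_1$ and $\tau_3$.

Define $\Lambda\colon\C[A]\to\C[A_\ell]$ by
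$\Lambda(\gre_{x'+x})=\gre_x-\gre_{-x}$ for $x'\in A'$ and $x\in A_\ell$. By
(\ref{eq:U}) we have $\Lambda\rho_A(\sU)=\rho_\ell(\sU)\Lambda$. By
(\ref{eq:partial}), the function $(\Lambda\otimes1)h'_M$ takes values in
$\C[A_\ell]\otimes(\C[A']\otimes\gre_0)$. Set
\[
 W=\C\gre_0+\C\rho_\ell(\sU)\inv\gre_0\subset\C[A_\ell].
\]
Let $\psi$ be any linear form on $\C[A]$ which vanishes on $\C[A']\otimes W$, and
put $\Xi=(\Lambda\otimes\psi)h_M$. By (\ref{eq:g2}), the map $\Lambda\otimes\psi$
annihilates the vector of theta components of index $M$ of the right-hand side of
(\ref{eq:comm}). Therefore
\[
 \Xi\Bigl(\frac{\tau_1}{\tau_1+1},\frac{\tau_2}{\tau_1+1},
 \tau_3-\frac{\tau_2^2}{\tau_1+1}\Bigr)
 =(\tau_1+1)^{k-m/2}\rho_\ell(\sU)\,\Xi(\tau_1,\tau_2,\tau_3).
\]
Suppose that $\Xi\ne0$, and let $j$ be its order of vanishing along $\tau_2=0$. For
a suitable fixed $\tau_3$, the coefficient of $\tau_2^j$ is a nonzero function of
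$\tau_1$ satisfying (\ref{eq:xi}) with $\kappa=k-m/2+j$. Since $\Lambda$ kills
$\gre_r$ when $r_\ell=0$, its exponents are as in Proposition \ref{prop:van}. This
is impossible, so $\Xi=0$ for every $\psi$.

Consider the component of $\Xi$ at $(r_0)_\ell$, and in it the coefficient of
$\e(\delta_0\tau_1+t\tau_2)$. By Lemma \ref{lem:glue} (ii), only $r=\pm r_0$
contribute. Using (\ref{eq:c}), we find that for every $\mu'\in A'$ and every $t$
\[
 \sum_{x\in A_\ell}\bigl(c(r_0,\mu'+x,\delta_0,t)-c(r_0,-\mu'-x,\delta_0,t)\bigr)\gre_x
 \in W .
\]
Suppose that $c(r_0,\mu'+x_0,\delta_0,t)\ne0$ with $x_0\ne0$. As $t$ determines
$\mu_\ell$, the vector above is supported on $\{\pm x_0\}$, and its coordinate at
$x_0$ is $c(r_0,\mu'+x_0,\delta_0,t)$. On the other hand, the coordinates of
$\rho_\ell(\sU)\inv\gre_0=\ell\inv\sum_y\e(-q(y))\chi_y$ are quadratic Gauss sums
divided by $\ell$, so none of them is zero. Since $\ell\ge5$, no nonzero vector of
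$W$ is supported on $\{\pm x_0\}$. This contradiction shows that
$\eta_{S_0}(\mu,\nu)=0$ whenever $\mu_\ell\ne0$.

Finally, adding $2S_0e$ to $(\mu,\nu)$ does not change its class in $A_{S_0}$, but
it adds $(r_0)_\ell\ne0$ to $\mu_\ell$. So every class in $A_{S_0}$ has a
representative with $\mu_\ell\ne0$. Hence $\eta_{S_0}=0$, contrary to $S_0\in\cS$.
This proves Theorem \ref{th:main}, subject to Proposition \ref{prop:van}.

\subsection{The exponents}

\begin{lemma}\label{lem:four}
Suppose that $m$ is even and that $d$ has no odd prime factor. If
$S=(M,r,\delta)\in\cS$ with $r_\ell\ne0$ and $r_2=0$, then $\ord_2\delta\ge1$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem:glue} gives $\ord_2\delta=0$, $\gamma\le2$ and
$\ord_2N=2$, where $N=N(S)$. Write $A_S=D_2\perp D'$ with $D_2$ a $2$-group and
$|D'|$ odd. Over $\Z_2$ the matrix $S$ is equivalent to $\diag(M,\delta)$. Hence
$D_2\cong A_2\perp C$, where $C$ has order $2$ and the quadratic form takes the
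value $\pm1/4$ on its generator.

As $m$ is even, $A_2$ has even signature. So $\rho_{A_2}$ factors through
$\SL_2(\Z/4\Z)$, in which $\sT^2$ and $\sU^2$ commute. On the other hand
$\rho_C(\sT^2)=\mat100{-1}$ and $\rho_C(\sU^2)=\mat0110$. Consequently
\begin{equation}\label{eq:anti}
 \rho_{D_2}(\sT^{-2}\sU^2\sT^2)=-\rho_{D_2}(\sU^2).
\end{equation}

Let $y\in D_2$ satisfy $q_S(y)\equiv\pm1/4$, and let $v_0\in\Z^{n-1}$ represent
$y$. The form $Nq_S$ is primitive on $\Z v_0+4\Z^{n-1}$, so this lattice contains a
good vector $v$ by Lemma \ref{lem:primes}. Since $Nq_S(v)$ is odd and $4D_2=0$, the
$2$-part of $v$ in $A_S$ is $\pm y$. The order of $v$ in $A_S$ is divisible by the
odd part of $N$, which equals $|D'|$ because $|A_S|=dN/2$. Hence the multiples of
$v$ include all of $y+D'$.

Let $V$ be the span of the values of $\eta_S$. By Lemma \ref{lem:fibre}, $V$ is
orthogonal to $\chi_{y+y'}$ for all such $y$ and all $y'\in D'$. By (\ref{eq:U}),
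these vectors span the $(-1)$-eigenspace of the involution
$\Theta=\rho_{D_2}(\sU^2)\otimes1$. So $\Theta$ is the identity on $V$.

Let $\mathsf g=\sT^{-2}\sU$. In $\SL_2(\Z)$ we have $\sU\sT^{-2}\sU=-\sT^2$, and $F$
is fixed by $\iota_2(-1)$ and $\iota_2(\sT)$. Thus $h|\iota_2(\mathsf g)=-h$, and
$V$ is stable under $\rho_{A_S}(\mathsf g)$ by (\ref{eq:g1}). The conjugate of
$\Theta$ by $\rho_{A_S}(\mathsf g)$ is therefore also the identity on $V$. By
(\ref{eq:anti}) this conjugate is $-\Theta$. Hence $V=0$, although $S$ is
defective.
\end{proof}

\begin{lemma}\label{lem:cases}
At least one of the following holds.
\begin{enumerate}
\item We have $b\Delta\subset\ell\inv\Z$, where $b=1/2$ or $b=4/p$ with an odd
prime $p\ne\ell$.
\item The integer $m$ is odd and $2\Delta\subset\ell\inv\Z$.
\item There is an odd integer $u$ such that $\Delta\subset4\Z_2\cup(u+4\Z_2)$.
\end{enumerate}
\end{lemma}

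\begin{proof}
Recall that $\Delta\subset(4\ell)\inv\Z$. If an odd prime $p$ divides $d$, then (i)
holds with $b=4/p$, by Lemma \ref{lem:glue} (iii). Assume that there is no such
prime, so that $A=A_2\perp A_\ell$. Let $(M,r,\delta)\in\cS$ with $r_\ell\ne0$.

Let $m$ be odd. If $\ord_2\delta=-2$, then Lemma \ref{lem:glue} (iv) and (v) show
that $r_2\ne0$, $\gamma=2$ and $|A_2|=2$. Then $r$ generates $A$, so each sum
(\ref{eq:one}) has at most one nonzero term. It follows that $(M,r,\delta)$ is not
defective, which is false. Hence (ii) holds.

Let $m$ be even. If $\gamma=4$, then (iii) holds by Lemma \ref{lem:glue} (iv) and
(v). Let $\gamma\ne4$. If $r_2\ne0$, then $\gamma\ge5$ and
$\ord_2\delta=\gamma-4\ge1$ by Lemma \ref{lem:glue} (v). If $r_2=0$, then
$\ord_2\delta\ge1$ by Lemma \ref{lem:four}. Hence (i) holds with $b=1/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:van}}

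We go through the three cases of Lemma \ref{lem:cases}. For real $b$ write
$\sT^b=\mat1b01$.

\medskip\noindent\emph{Case} (i).
The number $\e(b\delta)$ is the same for all exponents $\delta$ of a given
component $\xi_x$. So $\|\xi(\tau)\|^2(\operatorname{Im}\tau)^\kappa$ is invariant
under $\sT^b$ as well as under $\sU$. The trace $2-b$ of $\sT^b\sU\inv$ lies
between $0$ and $2$ and is not an algebraic integer. Hence this element is elliptic
of infinite order. The closure of the group generated by $\sT^b$ and $\sU$
therefore contains the rotations about two distinct points of $\grH$, and so it is
$\SL_2(\R)$. Thus $\|\xi(\tau)\|^2(\operatorname{Im}\tau)^\kappa$ is constant. It
tends to $0$ as $\operatorname{Im}\tau\to\infty$, because the exponents are
positive. Hence $\xi=0$.

\medskip\noindent\emph{Case} (ii).
Here $\xi(\tau+2)=\rho_\ell(\sT^2)\xi(\tau)$. So $\xi$ transforms with weight
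$\kappa$ and representation $\rho_\ell$ under $\sT^2\sU\inv\in\Mp_2(\Z)$. The
underlying matrix has trace $0$, so $(\sT^2\sU\inv)^4=(1_2,-1)$. The representation
$\rho_\ell$ is trivial on this element, while $2\kappa$ is odd. Hence $\xi=-\xi$.

\medskip\noindent\emph{Case} (iii).
Now $\Delta\subset\ell\inv\Z$. The weight $\kappa$ action of $\SL_2(\R)$ on
functions is projective, and it induces a genuine action on vector spaces of
functions. The span $V$ of the $\xi_x$ is stable under $\sT$ and $\sU$. Write
$\xi_x=\xi_x^0+\xi_x^1$, the two parts having exponents in $4\Z_2$ and $u+4\Z_2$
respectively. Let $V^0$ and $V^1$ be the spans of the $\xi_x^0$ and of the
$\xi_x^1$. There is an $\epsilon\in\{\pm i\}$ such that, for every $a\in\Z$, the
space $V|\sT^{a/4}$ is spanned by the functions $\xi_x^0+\epsilon^a\xi_x^1$. Hence
\[
 X=V^0\oplus V^1=V|\sT^{1/4}+V|\sT^{-1/4},
\]
and $X$ contains $V$ and $V'=V|\sT^{1/2}$.

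Put $\sW_c=\mat0{-1/c}c0$. Since $\sU^c=\sT^{1/c}\sW_c\sT^{1/c}$, the element $\sW_c$
exchanges $V|\sT^{1/c}$ and $V|\sT^{-1/c}$. For $c=1,2,4$ we obtain
\[
 V|\sW_1=V,\qquad V'|\sW_2=V',\qquad X|\sW_4=X .
\]
The products $\sW_1\sW_4$ and $\sW_2\sW_4$ act on $\grH$ by $\tau\mapsto16\tau$ and
$\tau\mapsto4\tau$. So $X$ contains $f(16\tau)$ for $f\in V$ and $f(4\tau)$ for
$f\in V'$. These functions lie in $V^0$, as their exponents lie in $4\Z_2$.

The space $V^0$ is a quotient of $V$, so comparing dimensions gives
$V^0=\{f(16\tau)\mid f\in V\}$. In particular all exponents in $V^0$ lie in
$16\Z_2$. Since $\xi_x^0(4\tau)-\xi_x^1(4\tau)\in V^0$, we conclude that
$\xi_x^1=0$. Thus $V=V^0=\{f(16\tau)\mid f\in V\}$. If $V\ne0$, the least exponent
occurring in $V$ would be $16$ times itself. Hence $V=0$.

This proves Proposition \ref{prop:van}, and with it Theorem \ref{th:main}. \qed

\section{Examples}

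\subsection{Siegel modular forms of degree three}

Let $n=3$, so that $k$ is even. For $T=(t_{ij})\in\cT_3$, let $T_2\in\cP_2$ be its
second pivot for the composition $(1,2)$, and let $\varepsilon'(T)$ be the number
of its units in $P_{(1,2)}(\Z)$. Let $u$ be an even Maass cusp form with Laplace
eigenvalue $1/4+\nu^2$, and let $E$ be the Eisenstein series attached to $u$ and
$w>2$. Unfolding gives
\begin{gather*}
 R(s,F,E)=\Gamma(s,E)\sum_{T\in\cT_3/P_{(1,2)}(\Z)}
 \frac{a(T)\,u(T_2)}{\varepsilon'(T)\,t_{11}^{\,w}\,(\det T)^{s-w/3}},\\
 \Gamma(s,E)=\pi^{3/2}(2\pi)^{-3s}\,\Gamma\Bigl(s+\frac{2w}3-1\Bigr)
 \prod_\pm\Gamma\Bigl(s-\frac w3-\frac14\pm\frac{i\nu}2\Bigr).
\end{gather*}
By Theorem \ref{th:A}, the cusp forms on $\Sp_3(\Z)$ are characterized by the
functional equations of these series, together with those for the twists by
Selberg's Eisenstein series.

\subsection{Finite families of twists}

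The family $\cE_{n,k}$ cannot be replaced by a finite one.

\begin{proposition}
Let $k$ be even, and let $E_1,\dots,E_j$ be Gr\"ossencharacters. There is an
admissible series of weight $k$ which satisfies $\mathrm{FE}(E_i)$ for all $i$ and
is not a modular form.
\end{proposition}

\begin{proof}
The matrices $\diag(1,\dots,1,2^a,2^{4j-a})$ with $0\le a\le2j$ have the same
determinant and distinct elementary divisors. Choose $a(T)$ supported on their
$2j+1$ classes, not identically zero, and subject to the $2j$ linear conditions
\[
 \sum_T\frac{a(T)E_i(T)}{\varepsilon(T)}=\sum_T\frac{a(T)E_i^*(T)}{\varepsilon(T)}=0 .
\]
Then $R(s,F,E_i)=R(s,F,E_i^*)=0$ for all $i$.

For some $S\in\cT_{n-1}$ we have $F_S(\tau)=\e(\delta\tau)v$, with
$\delta=2^{4j}/\det S$ and a constant vector $v\ne0$. If $F$ were modular, then
$e^{-4\pi\delta y}y^{k-(n-1)/2}$, where $y=\operatorname{Im}\tau$, would be
invariant under $\SL_2(\Z)$ by (\ref{eq:g1}). It is also invariant under all real
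translations, so it would be constant. This is absurd.
\end{proof}

\end{document}
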